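\documentclass[leqno]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbf{R}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\eop}{\hfill$\square$}

\begin{document}
\title{Axially Symmetric Solutions of Hessian Equations\\ via a Linear Estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

This note concerns the regularity of solutions of the fully nonlinear equation
\begin{equation}
F(D^2u)=0 \tag{1}
\end{equation}
in a domain of $\R^n$, $n\ge3$. The operator $F$ is a $C^1$ function on the symmetric $n\times n$ matrices, and it is uniformly elliptic: for some $\Lambda\ge1$,
\begin{equation}
\Lambda^{-1}I\le DF(M)\le\Lambda I\qquad\text{for all }M. \tag{2}
\end{equation}
We take (1) to be a \emph{Hessian} equation, which means that $F(O^tMO)=F(M)$ for every orthogonal matrix $O$. Solutions of class $C^2$ are called \emph{classical}.

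In a smooth bounded domain $\Omega$ we pose the Dirichlet problem
\begin{equation}
\begin{cases}F(D^2u)=0&\text{in }\Omega,\\ u=\varphi&\text{on }\partial\Omega.\end{cases} \tag{3}
\end{equation}
For $n\ge5$ its viscosity solution can fail to be classical [NTV]. Nadirashvili and Vl\u adu\c t [NV] showed that axial symmetry excludes this, and our purpose is to give a simpler proof of their theorem. A set or a function is \emph{axially symmetric} if it is invariant under the orthogonal maps that fix every point of the $x_1$-axis.

\medskip
{\bf Theorem 1.} {\it There is $\epsilon_0>0$, depending only on $n$ and $\Lambda$, with the following property. Let $F\in C^1$ be a Hessian operator satisfying $(2)$, and let $0<\epsilon<\epsilon_0$. Suppose that the smooth bounded domain $\Omega\subset\R^n$ and the function $\varphi\in C^{1,\epsilon}(\partial\Omega)$ are axially symmetric. Then $(3)$ has exactly one classical solution $u\in C^2(\Omega)\cap C^{1,\epsilon}(\bar\Omega)$.}

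\medskip
{\bf Remark.} This covers Theorem 1 of [NV], where $n=3$, and the $n$-dimensional version stated after it. The proof also gives $u\in C^{2,\alpha}_{\rm loc}(\Omega)$ with $\alpha=\alpha(n,\Lambda)>0$.

\medskip
We know of two earlier proofs. Both begin with Krylov's boundary estimate and continue with a perturbation argument. In [NV] the solution is compared, at a sequence of scales around each point of the axis, with solutions of nonlinear planar Dirichlet problems. A recurrence produces approximating quadratic polynomials, these are matched with nonlinear estimates off the axis, and existence is deduced by the continuity method. Recently Chu [C, Corollary 1.6] proved a more general interior result, which allows other symmetry groups and Lipschitz operators. He combines Caffarelli's approximation method with Nirenberg's $C^{2,\alpha}$ theorem for nonlinear equations in the plane.

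We keep the first step, which is due to [NV] (Lemma 1 below), and replace the rest by two observations. First, the radial derivative of $u$ solves a \emph{linear} planar equation whose singular terms are scale invariant. A single linear estimate therefore controls all second derivatives except $u_{x_1x_1}$, and (1) determines that one. Second, $F$ is a limit of operators that differ from the Laplacian by a bounded amount. Their solutions are automatically regular enough for this computation, and this gives existence.

Thus we need no polynomial approximation, no $C^{2,\alpha}$ theorem for nonlinear equations and no continuity method. The only nonlinear theory quoted is the standard theory of viscosity solutions and their first derivatives, valid in all dimensions without symmetry. The idea of cutting off a nonconvex operator at large Hessians is borrowed from Krylov [K2]; see also [PT]. Recovering one second derivative from the equation is a classical device, used on the axis in [NV].

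\section{Proof of Theorem 1}

We write $u_i$, $u_{ij}$ for partial derivatives and sum over repeated indices. By (2), $F(t_0I)=0$ for some $t_0$. Subtracting $t_0|x|^2/2$ from $u$ and $\varphi$, and replacing $F$ by $F(\cdot+t_0I)$, we may assume that $F(0)=0$.

Let $\mathcal S$ be the class of continuous viscosity solutions of $\mathcal M^-(D^2v)\le0\le\mathcal M^+(D^2v)$, where $\mathcal M^\pm$ are the Pucci operators with suitable ellipticity constants depending only on $n$ and $\Lambda$. We use three known facts.

\medskip
{\bf Proposition 1.} {\it There is $\epsilon_0=\epsilon_0(n,\Lambda)\in(0,1)$ such that the following holds. If $F$ satisfies $(2)$, $F(0)=0$, $\Omega$ is smooth and bounded, and $\varphi\in C^{1,\epsilon}(\partial\Omega)$ with $0<\epsilon<\epsilon_0$, then $(3)$ has a unique viscosity solution $u\in C(\bar\Omega)$. It satisfies
$$\|u\|_{C^{1,\epsilon}(\bar\Omega)}\le C(n,\Lambda,\epsilon,\Omega)\,\|\varphi\|_{C^{1,\epsilon}(\partial\Omega)},$$
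and its first derivatives belong to $\mathcal S$.}

\medskip
See [CIL] and [CC, Chapter 5] for existence and uniqueness, [CC, Corollary 5.7] and [AS, Theorem 2.1] for the estimate, and [CC, Propositions 5.5 and 2.9] for the last assertion. Next is Krylov's boundary estimate [K1], in the form of [SS, Theorem 3.2].

\medskip
{\bf Proposition 2.} {\it Let $v\in\mathcal S$ in the half-ball $B_1\cap\{x_n>0\}$ be continuous up to the boundary and vanish on $\{x_n=0\}$. Then $v_n$ exists on $B_{1/2}\cap\{x_n=0\}$, and its $C^\gamma$ norm there is at most $C\sup|v|$. The constants $\gamma>0$ and $C$ depend only on $n$ and $\Lambda$.}

\medskip
The third fact is the linear planar estimate of Morrey and Nirenberg; see [N], [GT, Chapter 12]. Since we need it for strong solutions, we recall the usual proof by the Beurling transform (cf.\ [AIM]). By $\cD_s$ we denote a disk of radius $s$ in $\R^2$; disks appearing together are concentric.

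\medskip
{\bf Proposition 3.} {\it Let $(a_{ij})$ be a measurable symmetric matrix on $\cD_2$ with eigenvalues in $[\Lambda^{-1},\Lambda]$. Suppose that $z\in W^{2,4}(\cD_2)$ satisfies
$$|z|\le A,\qquad |a_{ij}z_{ij}|\le A(1+|Dz|)\quad\text{a.e.}$$
Then $\|z\|_{C^{1,\beta}(\cD_1)}\le C(\Lambda,A)$, where $\beta=\beta(\Lambda)>0$.}

\medskip
{\it Proof.} Normalize $(a_{ij})$ to have trace $2$, and put $T\phi=\phi_{11}-\phi_{22}+2\sqrt{-1}\,\phi_{12}$. Then $|a_{ij}\phi_{ij}-\Delta\phi|\le k|T\phi|$ with $k=k(\Lambda)<1$. For compactly supported $\phi$, the map $\Delta\phi\mapsto T\phi$ is the Beurling transform. It has norm $1$ on $L^2$ and is bounded on $L^4$, so by interpolation its norm $c_q$ on $L^q$ satisfies $kc_q<1$ for some $q\in(2,4)$. Hence $\|D^2\phi\|_q\le C\|a_{ij}\phi_{ij}\|_q$.

Take $\phi=\eta^2z$, where $\eta\in C_0^\infty(\cD_2)$, $0\le\eta\le1$, and $\eta=1$ on $\cD_1$. With $P=\|\eta^2D^2z\|_q$ and $Q=\|\eta Dz\|_q$ we get $P\le C(1+Q)$. Integration by parts and H\"older's inequality give
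$$Q^q=-\int z\,\operatorname{div}\bigl(\eta^q|Dz|^{q-2}Dz\bigr)\le CQ^{q-2}(P+Q).$$
So $P,Q\le C$, and the Sobolev embedding gives the claim with $\beta=1-2/q$. \eop

\medskip
Now let $F,\Omega,\varphi$ be as in Theorem 1, and let $u$ be the solution from Proposition 1. By uniqueness it is axially symmetric. Off the axis we write
$$r=(x_2^2+\dots+x_n^2)^{1/2},\qquad u(x)=U(x_1,r),\qquad w=U_r/r,$$
so that $u_j=x_jw$ for $j\ge2$. In Lemmas 1--3 we make the additional assumption
\begin{equation}
u\in W^{2,q}_{\rm loc}(\Omega)\quad\text{for all }q<\infty. \tag{2.1}
\end{equation}
Then $Du$ is differentiable almost everywhere, and (1) holds at each point where it is. In the frame made of the axial, radial and angular directions, $D^2u$ is the block matrix ${\rm diag}(D^2U,wI_{n-2})$. Hence $U$, which is locally of class $W^{2,q}$ for $r>0$, satisfies
\begin{equation}
G(D^2U,w)=0\quad\text{a.e.},\qquad G(M,t):=F\bigl({\rm diag}(M,tI_{n-2})\bigr). \tag{2.2}
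\end{equation}

Put $\alpha=\min(\beta,\gamma)$. Let $\Omega'\subset\subset\Omega$ be any axially symmetric open set, let $\Omega'_*$ be its part off the axis, and let $d={\rm dist}(\Omega',\partial\Omega)$. Constants $C$ may depend on $n,\Lambda,\epsilon,\Omega,\Omega',\varphi$. They do not depend otherwise on $F$, nor on the norms in (2.1).

\medskip
{\bf Lemma 1.} {\it We have $\|w\|_{C^\alpha(\Omega'_*)}\le C$.}

\medskip
{\it Proof.} By Proposition 1, the function $u_n=x_nw$ belongs to $\mathcal S$ and is bounded by $C$. It vanishes on $\{x_n=0\}$, and off the axis its normal derivative there is $w$. Proposition 2, applied in half-balls of radius $d/2$, bounds $w$ in $C^\alpha(\Omega'_*\cap\{x_n=0\})$. This suffices, because the map $x\mapsto(x_1,r,0,\dots,0)$ preserves $w$ and does not increase distances. \eop

\medskip
{\bf Lemma 2.} {\it For $j\ge2$ we have $\|Du_j\|_{C^\alpha(\Omega'_*)}\le C$.}

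\medskip
{\it Proof.} Fix $\theta\in(0,1/4)$ so small that $3\theta r<d/2$ in $\Omega$. Given $y\in\Omega'_*$, put
$$\rho=\theta r(y),\qquad m=w(y),\qquad V=U-mr^2/2,$$
and center the disks $\cD_s$ at the point $(y_1,r(y))$ of the $(x_1,r)$-plane. By Lemma 1 for the $d/2$-neighborhood of $\Omega'$, on $\cD_{3\rho}$ we have
$$\rho\le r\le C\rho,\qquad |w-m|\le C\rho^\alpha,\qquad V_r=r(w-m).$$

Let $\delta$ be the forward difference quotient in $r$ with step $h\in(0,\rho)$, and let $z=\delta V$. On $\cD_{2\rho}$,
$$|z|\le C\rho^{1+\alpha},\qquad z_r=(r+h)\,\delta w+(w-m),\qquad D^2z=\delta D^2U.$$
Applying $\delta$ to (2.2) gives $a_{ij}z_{ij}+c\,\delta w=0$. The coefficients are averages of the derivatives of $G$ along a segment, so $(a_{ij})$ has eigenvalues in $[\Lambda^{-1},\Lambda]$ and $|c|\le n\Lambda$. Eliminating $\delta w$, we find
$$|a_{ij}z_{ij}|\le C\rho^{-1}\bigl(|Dz|+\rho^\alpha\bigr).$$
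After dilating the variables by $1/\rho$, the function $\rho^{-1-\alpha}z$ therefore satisfies the hypotheses of Proposition 3 with $A=C$. It is thus bounded in $C^{1,\alpha}$ on the unit disk. Letting $h\to0$, we get the same bound for $\rho^{-1-\alpha}V_r$.

Now $u_j-mx_j=(x_j/r)\,V_r(x_1,r)$. In the variable $(x-y)/\rho$, the functions $x_j/r$ and $(r-r(y))/\rho$ have $C^2$ norms at most $C$ on the unit ball. So, in this variable, $\rho^{-1-\alpha}(u_j-mx_j)$ is bounded in $C^{1,\alpha}$ on that ball. In particular, with $e_j$ the $j$th coordinate vector,
\begin{align}
|Du_j(y)-w(y)e_j|&\le Cr(y)^\alpha, \tag{2.3}\\
|Du_j(x)-Du_j(y)|&\le C|x-y|^\alpha\qquad\text{if }|x-y|<\theta r(y). \tag{2.4}
\end{align}

By (2.3) and Lemma 1, $Du_j$ is bounded on $\Omega'_*$. Let $x,y\in\Omega'_*$ with $r(x)\le r(y)$. Either (2.4) applies, or $r(y)\le|x-y|/\theta$. In the second case (2.3), used at both points, and Lemma 1 give
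$$|Du_j(x)-Du_j(y)|\le Cr(y)^\alpha+|w(x)-w(y)|\le C|x-y|^\alpha.$$
This proves the lemma. \eop

\medskip
{\bf Lemma 3.} {\it We have $u\in C^{2,\alpha}(\Omega')$ and $\|u\|_{C^{2,\alpha}(\Omega')}\le C$.}

\medskip
{\it Proof.} Lemma 2 controls every entry of $D^2u$ except $u_{11}$. By (2), any two zeros $M,N$ of $F$ satisfy
$$|M_{11}-N_{11}|\le\Lambda^2\sum_{(i,j)\ne(1,1)}|M_{ij}-N_{ij}|.$$
Apply this with $M=D^2u(x)$, first for $N=0$ and then for $N=D^2u(y)$. It follows that $u_{11}$ also has $C^\alpha$ norm at most $C$ on a subset of $\Omega'$ of full measure. Thus the weak Hessian of $u$ has a representative with $C^\alpha(\Omega')$ norm at most $C$. \eop

\medskip
It remains to remove the assumption (2.1). For $K=1,2,\dots$ put
$$F_K(M)=\tr M+K\tanh\frac{F(M)-\tr M}{K}.$$
This is a $C^1$ Hessian operator with $F_K(0)=0$. It satisfies (2) with the same $\Lambda$, because $DF_K$ is a convex combination of $I$ and $DF$. Moreover, $F_K\to F$ locally uniformly.

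Let $u^K$ be the viscosity solution of (3) for the operator $F_K$. Since $|F_K(M)-\tr M|\le K$, the function $u^K+K|x|^2/(2n)$ is subharmonic and $u^K-K|x|^2/(2n)$ is superharmonic. So $|\Delta u^K|\le K$ in the sense of distributions, and $u^K$ satisfies (2.1) by the Calder\'on--Zygmund theorem [GT, Theorem 9.9].

By Proposition 1 and Lemma 3, the functions $u^K$ are bounded in $C^{1,\epsilon}(\bar\Omega)$ and in each $C^{2,\alpha}(\Omega')$, uniformly in $K$. A subsequence converges uniformly on $\bar\Omega$ and locally in $C^2$. The limit belongs to $C^{1,\epsilon}(\bar\Omega)\cap C^{2,\alpha}_{\rm loc}(\Omega)$ and solves (3). Classical solutions are viscosity solutions, so uniqueness follows from Proposition 1. This proves Theorem 1. \eop

\bigskip
\centerline{REFERENCES}

\medskip\noindent
[AIM] K. Astala, T. Iwaniec, G. Martin, {\it Elliptic Partial Differential Equations and Quasiconformal Mappings in the Plane}, Princeton Univ. Press, 2009.

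\medskip\noindent
[AS] D.J. Ara\'ujo, B. Sirakov, {\it Sharp boundary and global regularity for degenerate fully nonlinear elliptic equations}, J. Math. Pures Appl. 169 (2023), 138--154; arXiv:2108.01150.

\medskip\noindent
[C] B. Chu, {\it Nirenberg's theorem and singular solutions from traceless symmetric matrices}, arXiv:2609.25416.

\medskip\noindent
[CC] L. Caffarelli, X. Cabr\'e, {\it Fully Nonlinear Elliptic Equations}, Amer. Math. Soc., 1995.

\medskip\noindent
[CIL] M.G. Crandall, H. Ishii, P.-L. Lions, {\it User's guide to viscosity solutions of second order partial differential equations}, Bull. Amer. Math. Soc. 27 (1992), 1--67.

\medskip\noindent
[GT] D. Gilbarg, N. Trudinger, {\it Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, 1983.

\medskip\noindent
[K1] N.V. Krylov, {\it Boundedly inhomogeneous elliptic and parabolic equations in a domain}, Izv. Akad. Nauk SSSR Ser. Mat. 47 (1983), 75--108.

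\medskip\noindent
[K2] N.V. Krylov, {\it On the existence of smooth solutions for fully nonlinear elliptic equations with measurable ``coefficients'' without convexity assumptions}, Methods Appl. Anal. 19 (2012), 119--146; arXiv:1203.1298.

\medskip\noindent
[N] L. Nirenberg, {\it On nonlinear elliptic partial differential equations and H\"older continuity}, Comm. Pure Appl. Math. 6 (1953), 103--156.

\medskip\noindent
[NTV] N. Nadirashvili, V. Tkachev, S. Vl\u adu\c t, {\it A non-classical solution to a Hessian equation from Cartan isoparametric cubic}, Adv. Math. 231 (2012), 1589--1597.

\medskip\noindent
[NV] N. Nadirashvili, S. Vl\u adu\c t, {\it On axially symmetric solutions of fully nonlinear elliptic equations}, Math. Z. 270 (2012), 331--336; arXiv:1003.0032.

\medskip\noindent
[PT] E. Pimentel, E. Teixeira, {\it Sharp Hessian integrability estimates for nonlinear elliptic equations: an asymptotic approach}, J. Math. Pures Appl. 106 (2016), 744--767.

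\medskip\noindent
[SS] L. Silvestre, B. Sirakov, {\it Boundary regularity for viscosity solutions of fully nonlinear elliptic equations}, Comm. Partial Differential Equations 39 (2014), 1694--1717; arXiv:1306.6672.

\end{document}
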